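\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\lvdim}{lvdim}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\J}{J}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Linear systems with more than $n+3$ points]{On the dimension of linear systems in $\PP^n$ with more than $n+3$ points}
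\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the dimension of a wide range of linear systems of hypersurfaces of $\PP^n$ with $s$ general multiple points, for $n+4\le s\le 1.01\,n$. In this range the dimension is the linear virtual dimension plus one binomial coefficient for each rational normal curve through $n+3$ of the points. As a consequence, for $s$ powers of general linear forms with a common exponent at least $n$, we find the first degree in which the Hilbert function departs from the Fr\"oberg--Iarrobino formula, and the exact defect. We also show that new obstructions appear just beyond our range. The proof specializes the Gale dual points to a K3 surface.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\CC$. Let $\LL=\LL_{n,d}(m_1,\ldots,m_s)$ be the vector space of forms of degree $d$ on $\PP^n$ with multiplicity at least $m_i$ at general points $p_1,\dots,p_s$. The \emph{dimensionality problem} asks for $\dim(\LL)$. Correcting the parameter count by the contributions of the linear spaces spanned by the points gives the \emph{linear virtual dimension} \cite{BDP1}:
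\begin{equation}\label{lvdim}
\lvdim(\LL)=\sum_{I\subseteq\{1,\dots,s\}}(-1)^{|I|}\binom{n+k_I-|I|}{n},\qquad k_I=\sum_{i\in I}m_i-(|I|-1)d.
\end{equation}
Here and below $\binom xn=0$ for $x<n$.

We recall what is known. A non-empty system with $s\le n+2$ has dimension $\lvdim(\LL)$ \cite{BDP1}. Any $n+3$ of the points lie on a unique rational normal curve $C$, which is contained in the base locus with multiplicity
$$k_C=\sum_{p_i\in C}m_i-nd$$
when this number is positive. For $s=n+3$, Brambilla, Dumitrescu and Postinghel \cite{BDP2} conjectured a dimension formula in terms of $C$, its secant varieties, and their joins with linear spaces. It was proved by Laface, Postinghel and Santana S\'anchez \cite{LPS}; see also \cite{SX}. In \cite[Section 2.2]{BDP2} the same cycles are expected to act as obstructions for more points, and for $s=n+4$ a formula involving all Weyl cycles is asked for in \cite[Question 8.8]{BDPS}.

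For $n\ge5$ and $s\ge n+4$ the blow-up $X$ of $\PP^n$ at very general points is not a Mori dream space \cite{CT}, and much less is known. The equality $\dim(\LL)=\lvdim(\LL)$ is proved in \cite[Theorem 5.3]{BDP1} under a hypothesis that implies $\sum m_i\le nd+s-n-2$; see also \cite{DP}. For $s=n+4$, Araujo, Castravet, Kaur and Martinelli \cite{ACKM} describe the birational geometry of $X$ on the half-space $\sum m_i\le(n+1)d$. Both conditions involve the sum of \emph{all} the multiplicities. When $s-n$ is large, they fail long before any rational normal curve enters the base locus.

In this article we reach the rational normal curves, show that no other non-linear cycle contributes before them, and compute their contribution. Set $a_i=d-m_i$, and let $a_{\min}$ and $a_{\max}$ be the least and the greatest of these numbers.

\begin{theorem}[Dimension formula]\label{main}
Let $n+4\le s\le 1.01\,n$, $d\ge0$ and $0\le a_{\max}\le 2a_{\min}$. Assume that
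\begin{equation}\label{hyp main}
k_C\le 2a_{\min}-a_{\max}-n+5
\end{equation}
for each of the $\binom{s}{n+3}$ rational normal curves $C$ through $n+3$ of the points. Then
$$\dim(\LL)=\lvdim(\LL)+\sum_C\binom{n+k_C-2}{n}.$$
\end{theorem}

\begin{corollary}\label{homogeneous}
Let $n+4\le s\le 1.01\,n$ and $\LL=\LL_{n,d}(m^s)$, with $d\ge0$ and $d\ge m$. If
\begin{equation}\label{hyp hom}
(n+4)m\le(n+1)d-n+5,
\end{equation}
then
$$\dim(\LL)=\lvdim(\LL)+\binom{s}{n+3}\binom{n+k_C-2}{n},\qquad k_C=(n+3)m-nd.$$
In particular, $\dim(\LL)=\lvdim(\LL)$ whenever $k_C\le1$ and $d-m\ge n-4$.
\end{corollary}

To compare the ranges, fix $a=d-m$ and let $d$ grow. A non-empty system has $2d\le(n+2)a$ \cite{BDP1}, while \eqref{hyp hom} reads $3d\le(n+4)a-n+5$. So for large $a$ we cover at least two thirds of the degrees in which $\LL\ne0$. The half-space $\sum m_i\le(n+1)d$ is $(s-n-1)d\le sa$. For $s$ close to $1.01\,n$ it ends near $d=101a$, however large $n$ is.

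We give two further results. Corollary \ref{FI} finds the exact degree in which the Fr\"oberg--Iarrobino formula for powers of linear forms stops being valid. Proposition \ref{threefold} shows that for $(n+4)m>(n+1)d$ the base locus contains threefolds which the cycles of \cite{BDP2} do not account for. Thus the slope in \eqref{hyp hom} is the one at which the geometry changes. We do not know whether the term $-n+5$ can be removed, and we do not compute the dimension beyond that slope. The constant $1.01$ has not been optimized.

The proof uses Gale duality. Mukai \cite{Mukai} interpreted points of $\PP^n$ as rank two bundles on the Gale dual variety, and his idea was developed for $s=n+4$ in \cite{CCF,ACKM}. Theta divisors on spaces of extensions go back to Bertram \cite{Bertram}, and computing dimensions by flips and vanishing goes back to Thaddeus \cite{Thaddeus}. For $s>n+4$ the Gale dual points lie in $\PP^{s-n-2}$, which is no longer a surface. The new step is to specialize them to a K3 surface of Picard rank one in that space, and to study stability there.

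The article is organized as follows. In Section \ref{sec gale} we express $\lvdim(\LL)$ as the Euler characteristic of a Koszul complex. In Section \ref{sec model} we construct a birational model $Y$ of $X$ that computes the cohomology of this complex. In Section \ref{sec K3} we study the bundles on the K3 surface. In Section \ref{sec nef} we prove a nefness theorem on the blow-up of $Y$ along the rational normal curves. In Section \ref{sec formula} we deduce the dimension formula and its consequences.

\section{Linear speciality and Gale duality}\label{sec gale}

Throughout, $k=s-n-1\ge3$ and $G$ is a vector space of dimension $k$. For $I\subseteq\{1,\dots,s\}$ we write $I^c$ for the complement, and $u_1,\dots,u_s$ is the standard basis of $\CC^s$.

Let $\cQ\subset(G^*)^s$ be the open set of \emph{configurations} $q=(q_1,\dots,q_s)$ in which any $k$ vectors are independent. A configuration embeds $G$ in $\CC^s$ by $\ell\mapsto(\ell(q_i))_i$. Its \emph{Gale dual} consists of the points
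$$p_i=[u_i]\in\PP(\CC^s/G)=\PP^n.$$
These points are in linearly general position. Up to projectivity, every set of $s$ points in linearly general position arises in this way.

A form on $\PP^n$ is a form in the coordinates $t_1,\dots,t_s$ of $\CC^s$ that is invariant under translation by $G$. If it has degree $d$, then it has multiplicity at least $m_i$ at $p_i$ if and only if its degree in $t_i$ is at most $a_i=d-m_i$. Assume $a_i\ge0$, and let $P_j$ be the space of forms of degree $j$ in $t$ that have degree at most $a_i$ in each $t_i$. The derivatives along $G$ commute, so they define a Koszul complex
$$\mathcal K_q^\bullet:\quad 0\to P_d\to G^*\otimes P_{d-1}\to\cdots\to\textstyle\bigwedge^kG^*\otimes P_{d-k}\to0.$$

\begin{lemma}\label{koszul}
We have $H^0(\mathcal K_q^\bullet)=\LL$ and $\chi(\mathcal K_q^\bullet)=\lvdim(\LL)$.
\end{lemma}
\begin{proof}
The first statement is the description above. The Euler characteristic is the coefficient of $T^d$ in
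\begin{equation}\label{series}
(1-T)^k\prod_{i=1}^s\frac{1-T^{a_i+1}}{1-T}=\frac{\prod_{i=1}^s(1-T^{a_i+1})}{(1-T)^{n+1}}.
\end{equation}
This coefficient is \eqref{lvdim}, because $d-\sum_{i\in I}(a_i+1)=k_I-|I|$.
\end{proof}

\section{The linear model and its rational normal curves}\label{sec model}

In Sections \ref{sec model}--\ref{sec nef} we fix positive integers $\delta,b_1,\dots,b_s$. We call $b(I)=\sum_{i\in I}b_i$ the \emph{weight} of $I$, and we set
$$B=\sum_{i=1}^sb_i,\qquad\alpha=\min b_i,\qquad\beta=\max b_i,\qquad\lambda=B-2\delta.$$
We always assume
\begin{equation}\label{standing}
s\ge101(k+1),\qquad\beta\le2\alpha,\qquad3\delta\le B.
\end{equation}
The first inequality is equivalent to $s\le1.01\,n$. These assumptions give
\begin{equation}\label{estimates}
\delta\le B/3\le\lambda,\qquad\beta\le2B/s,\qquad k\beta<B/50.
\end{equation}

\subsection{Construction of the model}

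The group $\GG=G\rtimes\CC^*$ acts on $(\PP^1)^s$ by $t_i\mapsto ct_i+\ell(q_i)$. Let $U\subset(\PP^1)^s$ be the invariant set of those $t$ for which
\begin{align}
b(\{i:t_i=\infty\})&\le\delta,\label{U1}\\
b(\{i:t_i\ne\ell(q_i)\})&>\delta\quad\text{for all }\ell\in G.\label{U2}
\end{align}
Let $U'$ be the open set defined by \eqref{U1} alone. Then $U'\setminus U$ is the union of the sets
\begin{equation}\label{strata}
\{t\in U':(t_i)_{i\in I^c}\text{ lies in the image of }G\to\CC^{I^c}\},\qquad b(I)\le\delta.
\end{equation}
These sets are closed in $U'$, also when $q$ varies. Indeed, if $\ell$ tends to infinity, then all but at most $k-1$ of the $\ell(q_i)$ do, and $b(I^c)-k\beta>\delta$. Hence $U$ is open.

\begin{proposition}\label{proper}
The quotient $Y=U/\GG$ is a smooth complete variety of dimension $n$, and $U\to Y$ is a Zariski locally trivial $\GG$-torsor. As $q$ varies, these varieties form a smooth proper family over $\cQ$.
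\end{proposition}
\begin{proof}
A point $t\in U$ has at least $k$ finite coordinates. Choose $k$ of them. A unique element of $G$ translates them to $0$. By \eqref{U1} and \eqref{U2}, some other coordinate is then finite and non-zero, and a unique scalar makes it $1$. The resulting slices are open subsets of $(\PP^1)^n$. They glue to a smooth quotient and trivialize the torsor, and this works over $\cQ$.

We check the valuative criterion. Let $R$ be a discrete valuation ring with fraction field $F$, valuation $v$ and uniformizer $\epsilon$, and let $q\in\cQ(R)$. Put $v(\infty)=-\infty$.

\emph{Existence.} Let $t\in U(F)$. For $\ell\in G\otimes F$, let $r(\ell)$ be the largest integer $r$ such that $\{i:v(t_i-\ell(q_i))<r\}$ has weight at most $\delta$. It exists by \eqref{U1} and \eqref{U2}. The function $r(\ell)$ is bounded above, because there are finitely many $I$ with $b(I)\le\delta$, and for each of them the image of $G\otimes F$ in $F^{I^c}$ is closed and does not contain $(t_i)_{i\in I^c}$. Choose $\ell$ with $r=r(\ell)$ maximal. The reduction of $\epsilon^{-r}(t-\ell)$ satisfies \eqref{U1} by the definition of $r$. It satisfies \eqref{U2} by maximality.

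\emph{Uniqueness.} Let $t,t'\in U(R)$ with $t'=ct+\ell$, where $c\in F^*$ and $\ell\in G\otimes F$. By symmetry we may assume $v(c)\ge0$. The indices at which both reductions are finite have weight at least $\lambda>k\beta$. So there are at least $k$ of them, and $\ell\in G\otimes R$. If $v(c)>0$, then the reductions of $t'$ and $\ell$ agree wherever the reduction of $t$ is finite, which contradicts \eqref{U2}. Hence $c\in R^*$.
\end{proof}

We call $Y$ the \emph{linear model}. For $d\in\ZZ$ and $a\in\ZZ^s$ we define a line bundle $\OO_Y(d;a)$ as follows. Its local sections are the $G$-invariant rational functions on $U$ that are homogeneous of degree $d$, have a pole of order at most $a_i$ along $t_i=\infty$, and have no other poles.

Contracting $dt_1\wedge\dots\wedge dt_s$ with a basis of $G$ and with the Euler vector field gives a $G$-invariant $n$-form of degree $s-k=n+1$. On $U$ it has no zeros, and it has double poles along the divisors $t_i=\infty$. Therefore
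\begin{equation}\label{canonical}
\omega_Y=\OO_Y(-n-1;-2,\dots,-2).
\end{equation}

Suppose $\delta\ge\beta$. Then a point of $U$ differs from every $\ell\in G$ in at least two coordinates. The open subset of $Y$ where at most one coordinate is infinite is therefore an open subset of $X$. Explicitly, where all $t_j$ with $j\ne i$ are finite, the maps to $\PP(\CC^s/G)$ and to $\PP(\CC^s/(G+\CC u_i))$ identify $Y$ with an open subset of the graph of the projection from $p_i$. The divisor $t_i=\infty$ becomes the exceptional divisor over $p_i$, and $\OO_Y(d;a)$ becomes the line bundle of degree $d$ and multiplicities $d-a_i$. Moreover the complement of $U$ in $(\PP^1)^s$ has codimension at least two, so the sections of $\OO_Y(d;a)$ form the corresponding linear system.

\subsection{Cohomology}

\begin{proposition}\label{comparison}
Suppose that $\delta=d+n+1$ and $b_i=a_i+2$, with $d\ge0$ and $a_i\ge0$. Then
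$$H^j(Y,\OO_Y(d;a))\cong H^j(\mathcal K_q^\bullet)\qquad\text{for }0\le j\le k.$$
\end{proposition}
\begin{proof}
Write $\OO(a)$ for the line bundle of the divisor $\sum a_i\{t_i=\infty\}$ on $(\PP^1)^s$. Subscripts denote degrees in $t$. The map $U\to Y$ is affine, and the de Rham complex along the $G$-orbits is a resolution of the sheaf of invariants. This gives a spectral sequence
$$\textstyle\bigwedge^pG^*\otimes H^j(U,\OO(a))_{d-p}\ \Longrightarrow\ H^{p+j}(Y,\OO_Y(d;a)).$$
So it is enough to show, for $e\le d$, that $H^0(U,\OO(a))_e=P_e$ and that $H^j(U,\OO(a))_e=0$ for $1\le j\le k$.

The set \eqref{strata} has codimension $|I^c|-k$, and $|I^c|\ge2B/(3\beta)\ge s/3\ge2k+2$. Hence we may replace $U$ by $U'$.

Let $\mathcal I=\{I:b(I)\le\delta\}$. The open sets $U_I=(\PP^1)^I\times\CC^{I^c}$, for $I\in\mathcal I$, cover $U'$. They are acyclic for $\OO(a)$, and $U_I\cap U_{I'}=U_{I\cap I'}$. The \v{C}ech complex is graded by the monomials $t^x$. Such a monomial is a section over $U_I$ if and only if $I$ is disjoint from $N_x=\{i:x_i>a_i\}$. So its part of the complex is the relative cochain complex of the pair $(\Delta,\Lambda)$, where $\Delta$ is the simplex with vertex set $\mathcal I$, and $\Lambda$ consists of the faces $\{I_0,\dots,I_p\}$ with $I_0\cap\dots\cap I_p\cap N_x\ne\emptyset$.

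If $N_x=\emptyset$, then $t^x$ contributes only to $H^0$. Suppose that $N_x\ne\emptyset$ and $\deg t^x\le d$. Then $\sum_{i\in N_x}(a_i+1)\le d$, so $b(N_x)\le2d<2B/3$. By \eqref{estimates} the complement of $N_x$ has more than $k$ elements, that is, $|N_x|\le n$. Consequently $b(N_x)\le d+|N_x|\le\delta$, and $N_x\in\mathcal I$. Then $\Lambda$ is a cone with vertex $N_x$, and $t^x$ contributes nothing.
\end{proof}

\subsection{The rational normal curves}\label{sec rnc}

From now on $K$ denotes a set of $k-2$ indices, so that $|K^c|=n+3$. Let $G_K\subset G$ be the two-dimensional space of the $\ell$ with $\ell(q_i)=0$ for all $i\in K$. Then $\PP^n=\PP(\CC^{K^c}/G_K)$. To a basis $(\ell,\ell')$ of $G_K$ we associate the point
\begin{equation}\label{rnc point}
t_i=0\ \ (i\in K),\qquad t_i=\ell'(q_i)^2/\ell(q_i)\ \ (i\notin K).
\end{equation}
At most one of its coordinates is infinite, and its $\GG$-orbit depends only on $[\ell]\in\PP(G_K)$. Let $R_K$ be the union of these orbits.

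The points \eqref{rnc point} describe the rational normal curve through the $p_i$, $i\notin K$. Indeed, after rescaling the coordinates we may assume that $G_K\subset\CC^{K^c}$ is spanned by $(1)_i$ and $(\zeta_i)_i$, with the $\zeta_i$ distinct. Then \eqref{rnc point} reads $t_i=1/(\zeta_i-\tau)$. The $G_K$-invariant linear forms restrict to the functions $P(\tau)/\prod(\zeta_i-\tau)$, where $P$ is an arbitrary polynomial of degree at most $n$.

Set
$$\kappa_K=3\delta-b(K^c)=\delta-\lambda+b(K).$$
If $\kappa_K>0$ for some $K$, then $3\delta>B-k\beta$, and so $\delta>\beta$.

\begin{definition}
A configuration is \emph{admissible} if the sets $R_K$ with $\kappa_K>0$ are contained in $U$ and are pairwise disjoint.
\end{definition}

This is an open condition on $q$, since $\PP(G_K)$ is complete and the family of linear models is separated.

\begin{lemma}[Base locus lemma]\label{base locus}
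Let $q$ be admissible and $\kappa_K>0$. Then $C_K=R_K/\GG$ is a smooth rational curve in $Y$, with normal bundle $\OO(-1)^{\oplus(n-1)}$, and
$$\deg\OO_Y(d;a)|_{C_K}=\sum_{i\notin K}a_i-3d.$$
For $r>0$, every section of $\OO_Y(r\delta;rb)$ vanishes along $C_K$ to order at least $r\kappa_K$.
\end{lemma}
\begin{proof}
The curve lies in the common open subset of $Y$ and $X$. There it is the strict transform of a rational normal curve passing through exactly $n+3$ of the points. The normal bundle of the latter in $\PP^n$ is $\OO(n+2)^{\oplus(n-1)}$. This gives the first two statements. The last one holds because $\OO(-r\kappa_K)\otimes\Sym^j(\OO(1)^{\oplus(n-1)})$ has no sections for $j<r\kappa_K$.
\end{proof}

\section{Vector bundles on a K3 surface}\label{sec K3}

Let $\Sigma$ be a K3 surface with $\Pic(\Sigma)=\ZZ H$, where $H$ is ample and $H^2=h=2k-4$. Such surfaces exist for every $k\ge3$ \cite{Huybrechts}. We have $h^0(jH)=2+j^2(k-2)$ for $j\ge1$, and every member of $|H|$ is reduced and irreducible.

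We take $G=H^0(\Sigma,H)$. Choose very general points $z_1,\dots,z_s\in\Sigma$ and a trivialization of $H$ at each of them, and let $q_i\in G^*$ be evaluation at $z_i$. A non-zero section of $jH$ vanishes at fewer than $h^0(jH)$ of these points. In particular $q\in\cQ$. We call $q$ the \emph{K3 configuration}, and we use it throughout this section and the next one.

\subsection{Curves through the points}

Set $\rho=\sqrt h\,\|b\|+\beta$, where $\|b\|^2=\sum b_i^2$. Summing the inequalities $(b_i-\alpha)(2\alpha-b_i)\ge0$ gives $\|b\|^2\le3\alpha B-2\alpha^2s\le9B^2/(8s)$. Since $h/s<2/101$ and $s\ge404$, we obtain
\begin{equation}\label{rho}
\rho\le\left(\frac{3}{\sqrt{404}}+\frac{2}{404}\right)B<\frac B6.
\end{equation}

\begin{lemma}\label{curves}
\begin{enumerate}[(i)]
\item If a curve in $|eH|$ has multiplicity $\mu_i$ at $z_i$, then $\sum\mu_ib_i\le e\rho$.
\item Let $V\subseteq G$ be the space of sections with multiplicity at least $\mu_i$ at each $z_i$. If $V\ne0$, then $\dim V\le k-\sum_{\mu_i>0}(2\mu_i-1)$.
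\end{enumerate}
\end{lemma}
\begin{proof}
(i) By additivity we may assume that the curve is integral and that it passes through $r\ge1$ of the points. Since the points are very general, the inequality of Ein--Lazarsfeld and Xu \cite{EL,Xu} gives
$$e^2h\ge\sum\mu_i^2-\min_{\mu_i>0}\mu_i\ge\|\mu\|^2-\|\mu\|/\sqrt r.$$
Hence $\|\mu\|\le e\sqrt h+1/\sqrt r$. By the Cauchy--Schwarz inequality,
$$\sum\mu_ib_i\le\|\mu\|\cdot\min(\|b\|,\beta\sqrt r)\le e\sqrt h\,\|b\|+\beta\le e\rho.$$

(ii) We impose the points one at a time. Let $W\subseteq G$ be a subspace, let $z\in\Sigma$ be general, and let $W_j(z)\subseteq W$ consist of the sections of multiplicity at least $j$ at $z$. We must show that if $\mu\ge1$ and $W_\mu(z)\ne0$, then $W_\mu(z)$ has codimension at least $2\mu-1$ in $W$.

Near $z$ the spaces $W_j$ form vector bundles. Regard $\mathrm{gr}_j=W_j(z)/W_{j+1}(z)$ as a space of binary forms of degree $j$, the leading forms. Differentiating a local section of the bundle $W_j$ in a direction $\xi$ gives an element of $W_{j-1}(z)$, and this operation acts on leading forms as $-\partial_\xi$. So $\bigoplus\mathrm{gr}_j$ is closed under partial derivatives, and $\mathrm{gr}_j\ne0$ for $0\le j\le\mu$.

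It remains to exclude $\dim\mathrm{gr}_j=1$ for $1\le j\le\mu-1$. In that case a non-zero form in $\mathrm{gr}_{j+1}$ has proportional partial derivatives. So it is a power $x^{j+1}$ of a linear form, and $\mathrm{gr}_j=\CC x^j$. The differential of the map $z\mapsto W_j(z)$ to the Grassmannian then kills the direction $x=0$. As $z$ is general, this map is constant along a curve, and all sections in $W_j(z)$ vanish on that curve. This is impossible, because $\dim W_j(z)\ge2$ and the members of $|H|$ are integral.
\end{proof}

Let $S$ be the blow-up of $\Sigma$ at the $z_i$, with exceptional curves $E_i$. Define
$$L=\frac\lambda hH-\sum_{i=1}^sb_iE_i,\qquad\Gamma_K=H-\sum_{i\in K}E_i.$$
Then $L\cdot H=\lambda$ and $L\cdot E_i=b_i$. Since $\lambda>\rho$, we have $L^2>0$, and Lemma \ref{curves}(i) and the Nakai--Moishezon criterion show that the $\QQ$-divisor $L$ is ample. Note that $H^0(S,\Gamma_K)=G_K$. By Lemma \ref{curves}(ii),
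\begin{equation}\label{smooth pencil}
\text{no non-zero section of $\Gamma_K$ vanishes on a curve $E_i$ with $i\in K$.}
\end{equation}

\subsection{Destabilizing line bundles}

For $t\in(\PP^1)^s$ write $t_i=x_i/y_i$. We define a rank two vector bundle on $S$ by
\begin{equation}\label{bundle}
0\to V_t\to\OO_S\oplus\OO_S(H)\to\bigoplus_i\OO_{E_i}\to0,\qquad(g,f)\mapsto\big((y_if-x_ig)|_{E_i}\big)_i.
\end{equation}
We have $L\cdot c_1(V_t)=\lambda-B=-2\delta$. The automorphism $(g,f)\mapsto(g,cf+\ell g)$ carries $V_t$ to $V_{ct+\ell}$.

For a line bundle $M$ on $S$ put $\iota(M)=\delta+L\cdot M$. A non-zero map $M\to V_t$ is \emph{destabilizing} if $\iota(M)>0$. The bundle $V_t$ is \emph{semistable} if there is no such map.

\begin{lemma}\label{destabilizing}
Let $t\in U$ and let $(g,f):M\to V_t$ be destabilizing. Then $g\ne0$, and $M^{-1}=\OO_S(H-\sum\nu_iE_i)$ for some integers $\nu_i$. Assume in addition that
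\begin{equation}\label{star}
\kappa_K\le2\alpha-\beta\quad\text{for all }K.
\end{equation}
Then either $h^0(M^{-1})=1$, or $M^{-1}=\OO_S(\Gamma_K)$ and $\iota(M)=\kappa_K$ for some $K$.
\end{lemma}
\begin{proof}
If $g=0$, then $f$ vanishes on $E_i$ whenever $t_i\ne\infty$. By \eqref{U1} we get $L\cdot M\le\lambda-(B-\delta)=-\delta$, a contradiction. So $M^{-1}=\OO_S(eH-\sum\nu_iE_i)$ has the non-zero section $g$, with $e\ge0$, and
$$\iota(M)=\delta-e\lambda+\sum\nu_ib_i.$$

Suppose $e=0$. Then all $\nu_i\le0$, and $f/g$ is regular outside the $E_i$, so $f=\ell g$ with $\ell\in G$. By \eqref{bundle}, $g$ vanishes on $E_i$ whenever $t_i\ne\ell(q_i)$. Thus $\iota(M)<0$ by \eqref{U2}.

Suppose $e\ge2$. Then Lemma \ref{curves}(i) and \eqref{rho} give $\iota(M)\le\delta-e(\lambda-\rho)<0$. Hence $e=1$.

Now assume \eqref{star} and $h^0(M^{-1})\ge2$. Let $I=\{i:\nu_i>0\}$ and $x=\sum_{i\in I}(\nu_i-1)$. By Lemma \ref{curves}(ii) we have $|I|+2x\le k-2$. Choose $K\supseteq I$ with $k-2$ elements. Then $|K\setminus I|\ge2x$, and
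$$\kappa_K-\iota(M)=b(K)-\sum\nu_ib_i\ \ge\ |K\setminus I|\,\alpha-x\beta+\sum_{\nu_i<0}|\nu_i|\,\alpha.$$
The right-hand side is at least $2\alpha-\beta$, unless $x=0$, $K=I$ and no $\nu_i$ is negative. The left-hand side is less than $2\alpha-\beta$ by \eqref{star}. Therefore $M^{-1}=\OO_S(\Gamma_K)$.
\end{proof}

\begin{lemma}\label{on the curve}
The K3 configuration is admissible. If $\kappa_K>0$ and $t\in R_K$, then $V_t$ is not semistable, and every destabilizing map $M\to V_t$ factors through $\OO_S(-\Gamma_K)$.
\end{lemma}
\begin{proof}
Let $t$ be the point \eqref{rnc point}. It satisfies \eqref{U1} because $\delta>\beta$. If $t_i=\ell''(q_i)$ with $\ell''\in G$, then $z_i$ is a zero of the non-zero section $\ell'^2-\ell\ell''$ of $2H$. This happens for fewer than $4k$ indices, and $B-4k\beta>\delta$. So $t\in U$.

The pair $(g,f)=(\ell,\ell'^2)$ defines a destabilizing map $\OO_S(-\Gamma_K)\to V_t$. It vanishes along no curve. Indeed, $\ell$ and $\ell'$ have no common component on $\Sigma$, they have no common zero $z_i$ with $i\notin K$, and \eqref{smooth pencil} holds. So its cokernel is torsion free of rank one, and has $L$-degree less than $-\delta$. A destabilizing line bundle must map to zero in this cokernel, which proves the factorization.

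Finally, if $t$ also lies in $R_{K'}$ with $\kappa_{K'}>0$, then $\Gamma_{K'}-\Gamma_K$ is effective. This forces $K'=K$.
\end{proof}

\subsection{Theta divisors}

\begin{lemma}\label{theta}
If $t\in U$ and $V_t$ is semistable, then for some $r>0$ there is a section of $\OO_Y(r\delta;rb)$ that does not vanish at $t$.
\end{lemma}
\begin{proof}
By the Mehta--Ramanathan theorem \cite{MR}, the restriction of $V_t$ to a general smooth curve $\Theta\in|jL|$ is semistable, for a suitable $j>0$. We may assume that $\Theta$ meets each $E_i$ transversally, in a set $\Delta_i$ of $jb_i$ points. By a theorem of Faltings \cite{Faltings}, there is a vector bundle $W$ on $\Theta$, of some rank $r_0>0$, such that $V_t|_\Theta\otimes W$ has no cohomology. Put $r=jr_0$.

Restrict \eqref{bundle} to $\Theta$ and tensor with $W$. We get $H^1(W)=H^1(W(H))=0$, and the map
\begin{equation}\label{matrix}
H^0(W)\oplus H^0(W(H))\to\bigoplus_iH^0(W|_{\Delta_i}),\qquad(g,f)\mapsto(y_if-x_ig)_i,
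\end{equation}
is an isomorphism at $t$. As $V_t|_\Theta$ has slope $-j\delta$, Riemann--Roch gives $h^0(W)=r\delta$.

Keep $\Theta$ and $W$ fixed, and regard the determinant of \eqref{matrix} as a polynomial in the $x_i$ and $y_i$. It has degree $rb_i$ in $(x_i,y_i)$ and total degree $r\delta$ in $x_1,\dots,x_s$. It is $G$-invariant, because $(g,f)\mapsto(g,f+\ell g)$ is unipotent. So it is the required section.
\end{proof}

\begin{lemma}\label{big}
The line bundle $\OO_Y(\delta;b)$ is big.
\end{lemma}
\begin{proof}
Let $t\in\CC^s$ be general. We bound $\iota(M)$ for all non-zero maps $(g,f):M\to V_t$, in the notation of the proof of Lemma \ref{destabilizing}. That proof gives
\begin{itemize}
\item $\iota(M)\le-\delta$, if $g=0$;
\item $\iota(M)\le\delta-B+k\beta$, if $g\ne0$ and $e=0$;
\item $\iota(M)\le\delta-2(\lambda-\rho)$, if $g\ne0$ and $e\ge2$.
\end{itemize}
If $e=1$, write $f/g=F/\ell$ with $F\in H^0(2H)$ and $0\ne\ell\in G$. Up to a common scalar, the pairs $(\ell,F)$ depend on $5k-7$ parameters, and $\ell$ vanishes at fewer than $k$ of the points. Since $t$ is general, all but at most $6k$ indices satisfy $\ell(z_i)\ne0$ and $t_i\ne F(z_i)/\ell(z_i)$. For these indices $g$ vanishes on $E_i$, so $\nu_i\le-1$. Hence
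\begin{itemize}
\item $\iota(M)\le\delta-\lambda+\rho-(B-6k\beta)$, if $g\ne0$ and $e=1$.
\end{itemize}

All four bounds are negative, and $\lambda>\rho$. This remains true if we replace $\delta$ and the $b_i$ by $\delta-\varepsilon$ and $b_i-\varepsilon$, for a small rational $\varepsilon>0$. The proof of Lemma \ref{theta} applies to these rational numbers. It shows that $\OO_Y(\delta;b)$ is the sum of an effective $\QQ$-divisor and $\varepsilon$ times $\OO_Y(1;1,\dots,1)$. The latter bundle is big, since its sections include the linear forms on $\PP^n$.
\end{proof}

\section{Nef divisors}\label{sec nef}

For an admissible configuration, let $\pi:\widetilde Y\to Y$ be the blow-up along the disjoint curves $C_K$ with $\kappa_K>0$. Let $F_K\cong\PP^1\times\PP^{n-2}$ be the exceptional divisors. Write $D'$ for the class of $\OO_Y(\delta;b)$, and set
$$N=\pi^*D'-\sum_{\kappa_K>0}\kappa_KF_K.$$

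\begin{theorem}[Nefness theorem]\label{nef}
Assume \eqref{standing} and \eqref{star}. For the K3 configuration, the divisor $N$ is nef and big.
\end{theorem}

Curves that contain a semistable point are handled by Lemma \ref{theta}. For the other curves we use the universal bundle.

The group $\GG$ acts on the sequence \eqref{bundle}, so this sequence descends to $S\times Y$. Writing $\mathcal A=\OO_Y(1;0)$, we obtain exact sequences
\begin{gather}
0\to\mathcal V\to\mathcal W\to\bigoplus_i\OO_{E_i}\boxtimes\OO_Y(1;u_i)\to0,\label{universal}\\
0\to\OO_S(H)\boxtimes\mathcal A\to\mathcal W\to\OO\to0.\label{extension}
\end{gather}

Let $T$ be a smooth projective curve and let $\varphi:T\to Y$ be a morphism. We use the same letters for the pull-backs to $S\times T$. Suppose that no fibre of $\mathcal V$ over $T$ is semistable. By openness of semistability, the generic fibre has a destabilizing subsheaf of rank one. Its saturation in $\mathcal V$ is reflexive, so it is a line bundle. Since $\Pic(S\times T)=\Pic(S)\times\Pic(T)$, we get an exact sequence
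\begin{equation}\label{HN}
0\to M\boxtimes\mathcal B^{-1}\to\mathcal V\to\mathcal I_Z\otimes\big(M'\boxtimes(\mathcal A\otimes\mathcal B)\big)\to0.
\end{equation}
Here $\iota=\iota(M)>0$, $L\cdot M'=-\delta-\iota$, and $Z\subset S\times T$ has dimension at most one. Set
$$w=\deg_T\mathcal A,\qquad u=\deg\mathcal B.$$

\begin{lemma}\label{chern}
We have $D'\cdot T\ge\iota\,(w+2u)$.
\end{lemma}
\begin{proof}
Let $v_i=\deg_T\OO_Y(0;u_i)$, so that $D'\cdot T=\delta w+\sum b_iv_i$. From \eqref{universal} and \eqref{extension},
$$L\cdot\ch_2(\mathcal V)=\lambda w-\sum b_i(w+v_i)=-\delta w-D'\cdot T.$$
From \eqref{HN},
$$L\cdot\ch_2(\mathcal V)=-u(\iota-\delta)-(w+u)(\delta+\iota)-L\cdot Z=-\delta w-\iota(w+2u)-L\cdot Z.$$
Hence $D'\cdot T=\iota(w+2u)+L\cdot Z$. Finally $L\cdot Z\ge0$, because the pull-back of $L$ to $S\times T$ is nef.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
By Lemma \ref{base locus}, every section of $rD'$ gives a section of $rN$. So $N$ is big by Lemma \ref{big}. Lemma \ref{base locus} also shows that $N|_{F_K}=\OO(0,\kappa_K)$, which is nef.

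It remains to prove $N\cdot T\ge0$ when $T$ is the normalization of an irreducible curve in $\widetilde Y$ that is not contained in any $F_K$. Let $\varphi:T\to Y$ be the induced map. If some point of $\varphi(T)$ is semistable, then it lies on none of the blown-up curves, by Lemma \ref{on the curve}. Lemma \ref{theta} then gives a section of a multiple of $N$ that does not vanish identically on $T$, and we are done.

Otherwise we have the sequence \eqref{HN}. Since $\dim Z\le1$, it restricts to a destabilizing map $(g_\tau,f_\tau):M\to\mathcal V|_{S\times\{\tau\}}$ for \emph{every} $\tau\in T$. By Lemma \ref{destabilizing}, $g_\tau\ne0$ for all $\tau$. So $g$ is a nowhere vanishing section of $H^0(M^{-1})\otimes\mathcal B$, and $u\ge0$. The same lemma leaves two cases.

\medskip
Case (1): $h^0(M^{-1})=1$. Then $\mathcal B$ is trivial, and $g$ vanishes on $\Gamma\times T$, where $\Gamma$ is the unique curve in $|M^{-1}|$. The curve $\Gamma$ has a component that is not exceptional. Let $z$ be a general point of it. Along $\{z\}\times T$ we have $\mathcal V=\mathcal W$, and the map $M\boxtimes\OO_T\to\mathcal W$ is non-zero, with image in $\OO_S(H)\boxtimes\mathcal A$. So $\mathcal A$ has a non-zero section on $T$, and $w\ge0$. Lemma \ref{chern} gives $D'\cdot T\ge0$.

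Since $h^0(\Gamma_K)=2$, there is no non-zero map $M\to\OO_S(-\Gamma_K)$. By Lemma \ref{on the curve}, $\varphi(T)$ misses all the blown-up curves. Thus $N\cdot T=D'\cdot T\ge0$.

\medskip
Case (2): $M^{-1}=\OO_S(\Gamma_K)$ and $\iota=\kappa_K$. By Lemma \ref{on the curve}, $\varphi(T)$ misses the blown-up curves $C_{K'}$ with $K'\ne K$. We claim that
\begin{equation}\label{claim}
F_K\cdot T\le w+u.
\end{equation}
Together with Lemma \ref{chern}, this gives $N\cdot T\ge\kappa_K(w+2u)-\kappa_K(w+u)\ge0$.

We now prove the claim. If $t_i=\infty$ at a point $\tau\in T$ for some $i\in K$, then $g_\tau$ vanishes on $E_i$, which contradicts \eqref{smooth pencil}. So locally on $T$ we can lift $\varphi$ to a map $t$ to $U$ with $t_i=0$ for all $i\in K$. Such a lift is unique up to the action of $G_K\rtimes\CC^*$. With this normalization $f$ vanishes on the $E_i$, $i\in K$. Hence $g$ and $f$ take values in $G_K$ and in $H^0(2\Gamma_K)\subset H^0(\Sigma,2H)$ respectively, and
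\begin{equation}\label{incidence}
y_if(z_i)=x_ig(z_i)\qquad\text{for }i\notin K.
\end{equation}
A change of lift replaces $f$ by $cf+\ell g$, with $\ell g\in\Sym^2G_K$. So $f$ defines a global section
$$\bar f\in\big(H^0(2\Gamma_K)/\Sym^2G_K\big)\otimes H^0(T,\mathcal A\otimes\mathcal B).$$

First, $\bar f$ is not identically zero. Suppose $\bar f(\tau)=0$. Write $f_\tau=cg'^2+\ell g_\tau$, where $(g_\tau,g')$ is a basis of $G_K$ and $\ell\in G_K$. If $c=0$, then \eqref{incidence} gives $t_i=\ell(q_i)$ for all but at most one $i$, which contradicts \eqref{U2}. So $c\ne0$, and \eqref{incidence} says that $t\in R_K$. But $\varphi(T)$ is not contained in $C_K$.

Next, we show that $\bar f$ vanishes on the scheme $\varphi^{-1}(C_K)$. This scheme has length $F_K\cdot T$, so \eqref{claim} will follow. Let $R=\CC[\epsilon]/(\epsilon^r)$ be one of its local rings. Over $R$, the point $t$ is a translate by $G_K\rtimes\CC^*$ of a point of the form \eqref{rnc point}. So the equations \eqref{incidence} have a second solution
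$$(g^*,f^*)\in(G_K\oplus\Sym^2G_K)\otimes R,\qquad g^*\not\equiv0\pmod\epsilon.$$
As $x_i$ or $y_i$ is a unit, the section $g^*f-gf^*\in H^0(3H)\otimes R$ vanishes at every $z_i$ with $i\notin K$. There are $n+3\ge9k-16=h^0(3H)$ such points. Therefore
$$g^*f=gf^*\in\Sym^3G_K\otimes R.$$

Now multiplication by a non-zero $\ell\in G_K$ is an injective map
$$H^0(2\Gamma_K)/\Sym^2G_K\to H^0(3\Gamma_K)/\Sym^3G_K.$$
Indeed, if $(\ell,\ell')$ is a basis of $G_K$, then a cubic form in $\ell,\ell'$ that vanishes on the curve $\ell=0$ has no term $\ell'^3$. Since $g^*\not\equiv0\pmod\epsilon$, multiplication by $g^*$ is injective over $R$ as well. Hence $\bar f=0$ over $R$.
\end{proof}

\begin{remark}\label{big general}
Nefness passes to the very general fibre of a proper family \cite[Proposition 1.4.14]{Lazarsfeld}, and $N^n$ is constant. So $N$ is nef and big for a very general configuration. Take $b_i=3$ and $\delta\in\{n+3,n+4\}$; then \eqref{standing} and \eqref{star} hold. It follows that the classes of $\LL_{n,n+3}(n^s)$ and of $\LL_{n,n+4}((n+1)^s)$ are big on $X$ for very general points. By semicontinuity they are big for every configuration.
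\end{remark}

\section{The dimension formula}\label{sec formula}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=d+n+1$ and $b_i=a_i+2$. Let $C$ be the rational normal curve through the points indexed by $K^c$. Then
$$k_C=3d-\sum_{i\notin K}a_i,\qquad\kappa_K=k_C+n-3,\qquad2\alpha-\beta=2a_{\min}-a_{\max}+2.$$
So \eqref{hyp main} is exactly \eqref{star}. It implies $3\delta\le b(K^c)+\alpha\le B$, because $K\ne\emptyset$. Thus \eqref{standing} holds too.

Let $D$ be the class of $\OO_Y(d;a)$. By \eqref{canonical} we have $D=K_Y+D'$, so
$$K_{\widetilde Y}+N=\pi^*D+\sum_{\kappa_K>0}(n-2-\kappa_K)F_K=\pi^*D+\sum_{\kappa_K>0}(1-k_C)F_K.$$
Each coefficient $1-k_C$ is at most $n-3$, and we are blowing up smooth centres of codimension $n-1$. Hence the higher direct images of this line bundle vanish, and its direct image is $\mathcal J(D)$, where
$$\mathcal J=\prod_{k_C\ge2}\mathcal I_{C_K}^{\,k_C-1}.$$

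The Kawamata--Viehweg vanishing theorem holds on smooth complete varieties, by Chow's lemma and resolution of singularities. So Theorem \ref{nef} gives
\begin{equation}\label{vanishing}
H^j(Y,\mathcal J(D))=H^j(\widetilde Y,K_{\widetilde Y}+N)=0\qquad\text{for }j>0
\end{equation}
for the K3 configuration. The varieties $\widetilde Y$ form a smooth proper family over the open set of admissible configurations. By semicontinuity, \eqref{vanishing} holds for a general $q\in\cQ$. Fix such a $q$.

By Lemma \ref{base locus}, the part of $(\OO_Y/\mathcal J)(D)$ supported on $C_K$ has a filtration with quotients
$$\OO_{\PP^1}(i-k_C)\otimes\Sym^i\CC^{n-1},\qquad0\le i\le k_C-2.$$
It has cohomology only in degree one, of dimension
$$\sum_{i=0}^{k_C-2}(k_C-1-i)\binom{n-2+i}{n-2}=\binom{n+k_C-2}{n}.$$
Together with \eqref{vanishing}, this gives
$$h^1(Y,D)=\sum_C\binom{n+k_C-2}{n},\qquad h^j(Y,D)=0\quad\text{for }j\ge2.$$
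By Proposition \ref{comparison}, the same holds for the cohomology of $\mathcal K_q^\bullet$, a complex that lives in degrees $0,\dots,k$. Lemma \ref{koszul} now gives $\dim(\LL)-h^1(Y,D)=\lvdim(\LL)$.
\end{proof}

Corollary \ref{homogeneous} is the case $a_{\min}=a_{\max}=d-m$.

\subsection{The range of the Fr\"oberg--Iarrobino formula}

Let $l_1,\dots,l_s$ be general linear forms, and let
$$A=\CC[x_0,\dots,x_n]/(l_1^e,\dots,l_s^e).$$
Let $c_d$ be the coefficient of $T^d$ in $(1-T^e)^s/(1-T)^{n+1}$. The Strong Fr\"oberg--Iarrobino Conjecture \cite{Iarrobino} predicts, for $s\ge n+5$ and outside a short list of exceptions, that $\dim A_d=c_d$ until these coefficients stop being positive, and that $A_d=0$ from then on. Chandler \cite{Chandler} found counterexamples; see \cite{BL} for recent work. We can now say exactly how far the prediction holds.

\begin{corollary}\label{FI}
Let $n+4\le s\le1.01\,n$ and $e\ge n$, and set
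$$d_0=\left\lceil\frac{(n+3)(e-1)+2}{3}\right\rceil,\qquad k_0=3d_0-(n+3)(e-1)\in\{2,3,4\}.$$
Then $\dim A_d=c_d$ for all $d<d_0$, while
$$\dim A_{d_0}=c_{d_0}+\binom{s}{n+3}\binom{n+k_0-2}{n}>c_{d_0}.$$
Moreover $A_{d_0}\ne0$ for all large $e$, so that the prediction first fails in degree $d_0$.
\end{corollary}
\begin{proof}
Put $a=e-1$. By apolarity \cite{EI}, $\dim A_d$ is the dimension of $\LL=\LL_{n,d}((d-a)^s)$. By \eqref{series}, $c_d=\lvdim(\LL)$. For $d\le d_0$ we have
$$k_C=3d-(n+3)a\le4\le a-n+5,$$
so Theorem \ref{main} applies. Also $k_C\le1$ exactly when $d<d_0$.

For the last statement, the class of $\LL$ in degree $d_0$ is $\lfloor a/3\rfloor$ times the class of $\LL_{n,n+3}(n^s)$, plus one of three fixed classes. By Remark \ref{big general}, it is effective for all large $a$.
\end{proof}

\subsection{New obstructions}

For a rational normal curve $C$ through $n+3$ of the points, let $\sigma_r$ be the variety of its $r$-secant $\PP^{r-1}$'s. Let $\J(L_I,\sigma_r)$ be the join of $\sigma_r$ with the span $L_I$ of the points indexed by $I$. It has dimension at most $|I|+2r-1$. The base locus lemma of \cite{BDP2} places this join in the base locus when
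$$k_{I,\sigma_r}=\sum_{i\in I}m_i+rk_C-(|I|+r-1)d$$
is positive. We show that, immediately beyond the slope of \eqref{hyp hom}, these cycles no longer account for the base locus.

\begin{proposition}\label{threefold}
Let $J$ be a set of $n+4$ indices.
\begin{enumerate}[(i)]
\item There is an irreducible threefold $Z_J$, spanning $\PP^n$, that lies in the base locus of every system with $\sum_{i\in J}m_i>(n+1)d$.
\item Let $n+4\le s\le1.01\,n$. There are non-empty systems $\LL_{n,d}(m^s)$, with $d/m$ arbitrarily close to $(n+4)/(n+1)$, such that $Z_J$ lies in the base locus but lies in no join $\J(L_I,\sigma_r)$ with $r\ge1$ and $k_{I,\sigma_r}>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Forget the other points. Then $\dim G=3$, and the $q_i$ are $n+4$ general points of the plane. Let $G'\subset G$ be a general two-dimensional subspace. As in Section \ref{sec rnc}, the points $(\ell'(q_i)^2/\ell(q_i))_i$, for bases $(\ell,\ell')$ of $G'$, describe a rational normal curve in $\PP(\CC^J/G')=\PP^{n+1}$. It projects to a rational curve of degree at most $n+1$ in $\PP^n$ through all the $p_i$, $i\in J$. By B\'ezout's Theorem, this curve lies in the base locus if $\sum_{i\in J}m_i>(n+1)d$.

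Let $Z_J$ be the closure of the union of these curves. It is the image of a rational map from the three-dimensional variety of flags $\CC\ell\subset G'\subset G$. Suppose that two flags, given by $(\ell,\ell')$ and $(\ell_1,\ell_1')$, have the same image, and that $\ell$ and $\ell_1$ vanish at no $q_i$. Then a cubic
$$\ell_1\ell'^2-c\,\ell\,\ell_1'^2-\ell\,\ell_1\ell'',\qquad c\ne0,\ \ell''\in G,$$
vanishes at $n+4\ge10$ general points, so it is zero. Reducing modulo $\ell$ shows that $\ell_1$ is proportional to $\ell$. Dividing by $\ell$ and reducing again shows that $\ell_1'$ is proportional to $\ell'$ modulo $\ell$. So the flags coincide, and $\dim Z_J=3$.

(ii) By Remark \ref{big general}, the homogeneous class with $d/m=(n+4)/(n+1)$ is big. So there are non-empty systems with $d/m$ smaller than this ratio and arbitrarily close to it. Their base locus contains $Z_J$ by (i). For these systems, with $a=d-m$, we have $a<k_C\le2a$ and $d>4a$. Since
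$$k_{I,\sigma_r}=rk_C-(r-1)d-|I|a,$$
the conditions $r\ge1$ and $k_{I,\sigma_r}>0$ force $r=1$ and $|I|\le1$. The corresponding joins have dimension at most two.
\end{proof}

\end{document}
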